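# The exact range of the energy fluctuation at given heat capacity in Tsallis statistics

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine all values that the energy fluctuation can take in the Tsallis canonical ensemble at given $q$, temperature and heat capacity $C$. For systems whose microcanonical heat capacity lies between prescribed limits, these values fill a closed interval. Its ends are attained only by caloric curves with a single break. This holds at every system size, for $q<1$ and for $q>1$. For all systems with concave entropy and all $0<q<1$, the formula of Liu and Du [Physica A **387** (2008) 5417] is shown to have relative error at most $4/\sqrt C$ when $C\ge4$. No formula in $q$ and $C$ has a uniform error of smaller order. At fixed $q<1$ and large $C$, the variance of Guo and Du [arXiv:1202.0638] is too small by the factor $2/(3-q)$, and the energy distribution tends to a reflected gamma law instead of a $q$-Gaussian.

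**PACS:** 05.20.-y; 05.20.Gg; 05.40.-a

**Key words:** Energy fluctuation; Heat capacity; Sharp bounds; Tsallis statistics.

## 1. Introduction

In the Boltzmann–Gibbs canonical ensemble, the temperature and the heat capacity fix the variance of the energy. Several counterparts of this relation have been proposed for Tsallis statistics [1–3]. Liu and Du [4] derived a differential equation for the variance and integrated it with the heat capacity held constant. Guo and Du [5] expanded the energy distribution to second order about its maximum. They obtained a $q$-Gaussian and a second formula, which coincides with the first at $q=1-1/C$. Hasegawa [6] treated ideal gases and oscillators exactly, and Ishihara [7] treated general systems by steepest descent to first order in $q-1$. In the finite-bath picture [8,9] the question is related to the Lebowitz–Percus–Verlet relation [10], recently extended to generalized ensembles [11].

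To our knowledge, no error bound is available for the formulae of [4,5] when the heat capacity varies with temperature. It is also not known how far the heat capacity determines the fluctuation at all. Here we find the exact set of possible fluctuations and the systems that attain its ends.

We use the classical method of counting sign changes. The closest mathematical result is the solution of the log-concave moment problem by Eskenazis, Nayar and Tkocz [12]. It yields the bounds of our Result 1 in the special case $q=1/2$, $c_1=0$, $c_2=\infty$. The general case needs two-sided constraints on the curvature, no normalization at the origin, and moments of order below $-1$.

Sec. 2 gives the distribution functions and two exact identities. Sec. 3 contains the results on the energy fluctuation and the energy distribution. Sec. 4 compares them with the earlier formulae, and Sec. 5 concludes. The longer proofs are in the Appendices.

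## 2. The distribution functions and the heat capacity

We set Boltzmann's constant to one. Let $\Phi(E)$ be the number of states with energy at most $E$, with $\Phi(-\infty)=0$, and let $E_0\ge-\infty$ be the bottom of the spectrum. A spectrum consisting of one level is excluded. In the optimal Lagrange multipliers formalism [3], averages are taken with the escort distribution

$$P(dE)\propto\Big[1-(1-q)\frac{E-U}{T}\Big]^{\frac{q}{1-q}}d\Phi(E),\qquad U=\langle E\rangle,\tag{1}$$

where $T$ is the physical temperature. Put

$$\alpha=\frac1{1-q},\qquad \Lambda=U+\alpha T,\qquad y=|\Lambda-E|,\qquad M_a=\int y^a\,d\Phi(E).\tag{2}$$

For $0<q<1$ we have $\alpha>1$ and $\Lambda>E_0$, and integrals run over $E<\Lambda$. For $q>1$ we have $\alpha<0$ and $\Lambda<E_0$, and integrals run over $E>\Lambda$. We call this the accessible range.

Eq. (1) reads $P=y^{\alpha-1}d\Phi/M_{\alpha-1}$. Every $\Lambda$ therefore gives a self-consistent state, with

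$$T=\frac{M_\alpha}{|\alpha|M_{\alpha-1}},\qquad v\equiv\frac{\langle(E-U)^2\rangle}{T^2}=\alpha^2\Big(\frac{M_{\alpha+1}M_{\alpha-1}}{M_\alpha^2}-1\Big).\tag{3}$$

Differentiating $T$ and $U=\Lambda-\alpha T$ with respect to $\Lambda$ gives, for the heat capacity $C=dU/dT$,

$$\frac1{C+\alpha}=\frac{dT}{d\Lambda}=1-q\,\frac{M_\alpha M_{\alpha-2}}{M_{\alpha-1}^2}.\tag{4}$$

This is the analogue of the microcanonical formula of [13]. In this notation the results of [4] and [5] are, respectively,

$$v_{\rm LD}(C)=\frac{\alpha C}{C+\alpha+1},\qquad v_{\rm GD}(C)=\frac{2}{3-q}\,\frac{\alpha C}{C+\alpha}.\tag{5}$$

Some hypothesis on the spectrum is necessary. For $X=y/\langle y\rangle$, Eqs. (3) and (4) say that

$$\operatorname{Var}X=\sigma^2\equiv\frac{v}{\alpha^2},\qquad \langle 1/X\rangle-1=\delta\equiv\frac{C}{(\alpha-1)(C+\alpha)}.$$

Given any $\sigma^2,\delta>0$, the roots of $x^2-(1+\sigma^2+\sigma^2/\delta)x+\sigma^2/\delta$ satisfy $0<x_1<1<x_2$. The distribution on these two points with mean one has the prescribed $\sigma^2$ and $\delta$. Thus for two-level systems with arbitrary weights, $C$ places no restriction on $v$.

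We call a system *stable* if its entropy $S=\ln\Phi$ is concave on $(E_0,\infty)$. This includes every system with a log-concave density of states. The microcanonical temperature is $\theta=1/S'$, with $S'$ the right derivative. We put $\theta=0$ for $E\le E_0$, and $\theta=\infty$ above the top of a bounded spectrum. For $0\le c_1<c_2\le\infty$, let $K(c_1,c_2)$ be the class of stable systems with

$$\theta(E)+\frac{E'-E}{c_2}\le\theta(E')\le\theta(E)+\frac{E'-E}{c_1},\qquad E_0\le E<E'.\tag{6}$$

In words, the microcanonical heat capacity lies between $c_1$ and $c_2$. The right inequality is void for $c_1=0$, and otherwise it extends to all $E<E'$. The class $K(0,\infty)$ consists of all stable systems. We always assume

$$0<q<1\qquad\text{or}\qquad 1<q<1+\frac1{c_2+1}.\tag{7}$$

For finite $c_2$, $\Phi$ grows at most like $E^{c_2}$, and this rate is attained. The second range is therefore exactly the one in which the variance is finite throughout the class.

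These classes contain interacting systems. Consider $n\ge2$ classical coordinates with quadratic kinetic energy and any convex confining potential $V$, so that $\Phi(E)\propto\int(E-V)_+^{n/2}d^nx$. Minkowski's inequality shows that $\Phi^{2/n}$ is convex. The Borell–Brascamp–Lieb theorem [14] states that if $F^{1/s}$ is concave on its convex support, then the integral of $F$ over $n$ variables, raised to the power $1/(s+n)$, is concave on its support. Hence $\Phi^{2/(3n)}$ is concave above $E_0$. These two properties are Eq. (6), and the system belongs to $K(n/2,3n/2)$.

For the exponents used below ($a>0$ if $q<1$, and $a\le\alpha+1$ if $q>1$), integration by parts gives

$$M_a=|a|\int y^{a-1}\Phi\,dE.\tag{8}$$

Let $\bar E_a$ be the mean energy for the weight $y^ad\Phi$, and let $r_a=M_aM_{a+2}/M_{a+1}^2$. By Eq. (8),

$$A_a\equiv\frac{\int(E-\bar E_a)\,y^a\,\Phi\,dE}{\int(E-\bar E_a)^2\,y^a\,d\Phi}=\frac{1}{r_a-1}\Big(\frac1{a+1}-\frac{r_a}{a+2}\Big).\tag{9}$$

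Comparison with Eqs. (3) and (4) yields the exact identities

$$C=1/A_{\alpha-2},\qquad v=v_{\rm LD}(1/A_{\alpha-1}).\tag{10}$$

Since $\Phi\,dE=\theta\,d\Phi$, the number $A_a$ is the regression slope $\operatorname{Cov}(\theta,E)/\operatorname{Var}E$ for the weight $y^ad\Phi$. A region with $\theta=\infty$, possible only if $c_1=0$, adds a nonnegative term. Writing the covariance as half the mean of $(\theta-\theta')(E-E')$ over two independent copies, we get $1/c_2\le A_a\le1/c_1$. Therefore

$$c_1\le C\le c_2,\qquad v_{\rm LD}(c_1)\le v\le v_{\rm LD}(c_2).\tag{11}$$

If $C$ equals $c_1$ or $c_2$, then $\theta$ is linear on the populated energies and $v=v_{\rm LD}(C)$. In general the two slopes in Eq. (10) differ, and we must find by how much.

## 3. The energy fluctuation and the energy distribution

Consider the system whose microcanonical heat capacity jumps once, from $c'$ to $c''$:

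$$\Psi_{c',c''}(E)=\begin{cases}(1+E/c')_+^{\,c'},&E<0,\\ (1+E/c'')^{c''},&E\ge0.\end{cases}\tag{12}$$

An infinite index means $e^E$. The value $c'=0$ means $\Psi=0$ for $E<0$, and $c''=0$ means $\Psi=1$ for $E\ge0$.

**Result 1.** *Assume Eq. (7), and let $T>0$ and $c_1<C<c_2$. Each of $\Psi_{c_1,c_2}$ and $\Psi_{c_2,c_1}$ has a state with heat capacity $C$. Let $v_{12}$ and $v_{21}$ be the values of $v$ in these states. The set of values of $v$, over all systems in $K(c_1,c_2)$ with temperature $T$ and heat capacity $C$, is exactly*

$$[v_-,v_+]=\begin{cases}[v_{12},\,v_{21}],&q<1,\\ [v_{21},\,v_{12}],&q>1.\end{cases}\tag{13}$$

*An end is attained only if $\Phi$ coincides with the corresponding $\Psi$ on the accessible range, up to a shift and a rescaling of the energy and a constant factor. Moreover, $v_-<v_{\rm LD}(C)<v_+$.*

The proof is in Appendix A.

For the class of all stable systems and $0<q<1$, the ends can be written with incomplete gamma functions and a parameter $z>0$ (Appendix B). For the upper end, put $f_*=z^{\alpha-1}e^{-z}/\Gamma(\alpha,z)$, $m=\alpha+zf_*$ and $d=m-z$. Then

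$$C=\frac{\alpha}{f_*d}-\alpha,\qquad v_+=\frac{\alpha^2(m-zf_*d)}{m^2}.\tag{14}$$

For the lower end, put $f_*=z^{\alpha-1}e^{-z}/\gamma(\alpha,z)$, $m=\alpha-zf_*$ and $d=z-m$. Then

$$C=\frac{(\alpha+d)(1+f_*)}{f_*(d+1)}-\alpha,\qquad v_-=\alpha-(\alpha+1)f_*d.\tag{15}$$

These curves give an estimate that depends neither on $q$ nor on the system.

**Result 2.** *For every stable system, every $0<q<1$ and $0<C<\infty$,*

$$-\frac4{\sqrt C}\le\frac{v}{v_{\rm LD}(C)}-1\le\frac{3+2\sqrt{C+1}}{C}.\tag{16}$$

*In particular $|v/v_{\rm LD}-1|\le4/\sqrt C$ for $C\ge4$. The order $C^{-1/2}$ is optimal: for $z=\alpha\to\infty$ in Eq. (14), one has $C\to\infty$ and*

$$\sqrt C\,\Big(\frac{v_+}{v_{\rm LD}}-1\Big)\to\frac{4-\pi}{\sqrt{\pi(\pi-2)}}.\tag{17}$$

The proof is in Appendix B. The stable system $\Phi=E_+^{\,C}$ has the same heat capacity and has $v=v_{\rm LD}$. Eq. (17) therefore rules out a uniform relative error $o(C^{-1/2})$ for *any* formula in $q$ and $C$. We do not claim that the constant 4 is optimal.

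The heat capacity also controls the whole energy distribution. Let $W$ have the gamma density $g(y)=y^{\alpha-1}e^{-y}/\Gamma(\alpha)$, and set

$$\xi=\frac{E-U}{T\sqrt\alpha},\qquad \xi_\infty=\frac{\alpha-W}{\sqrt\alpha}.$$

**Result 3.** *Under the hypotheses of Result 2,*

$$\sup_{|h''|\le1}\big|\langle h(\xi)\rangle-\mathbb E\,h(\xi_\infty)\big|=\frac12\Big(1-\frac v\alpha\Big)\le\frac12\Big(1-\frac{v_-}\alpha\Big)\le\frac{\alpha+1}{2(C+\alpha+1)}+\frac2{\sqrt C},\tag{18}$$

*with $v_-$ from Eq. (15). The first inequality is attained for every $q$ and $C$.*

The equality is proved in Appendix C. The inequalities follow from Results 1 and 2.

## 4. The parameter q, the earlier formulae and the ensemble equivalence

In this section $0<q<1$ and the system is stable. Eq. (5) gives

$$\frac{v_{\rm GD}}{v_{\rm LD}}=\frac{2\alpha}{2\alpha+1}\Big(1+\frac1{C+\alpha}\Big)<1-\frac1{2\alpha+1}+\frac1C.\tag{19}$$

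By Eq. (16), $v_{\rm GD}<v_-$ whenever $\sqrt C\ge5(2\alpha+1)$. In that range no stable system has the fluctuation predicted in [5].

For fixed $q$ and $C\to\infty$, the two ends of the interval behave as (Appendix B)

$$\alpha-v_-\sim(\alpha+1)\frac{\ln C}{C},\qquad \alpha-v_+\sim(\alpha+1)\,\Gamma(\alpha)^{\frac1{\alpha-1}}\,C^{-1/q}.\tag{20}$$

Hence $v_{\rm GD}/v\to2/(3-q)$. Eq. (18) shows why the second-order expansion fails here. The limiting energy distribution is a reflected gamma law with skewness $-2\sqrt{1-q}$, whereas the $q$-Gaussian is symmetric.

Now let $\alpha$ and $C$ both be proportional to the particle number $N$, as in the scaling $N(1-q)={\rm const}$ used in [5]. Eqs. (16) and (19) show that both earlier formulae then hold with relative error $O(N^{-1/2})$. For the convex potentials of Sec. 2, Eq. (11) gives $C\ge n/2$. The relative error of $v_{\rm LD}$ is therefore at most $4\sqrt{2/n}$ for $n\ge8$, whatever $q$ and the interaction strength may be.

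Agreement of the two formulae at $q=1-1/C$ does not make them exact. For $q=1/2$ and $C=2$, both give $v=4/5$. Eq. (14) gives $z=\sqrt2-1$ and $v_+=4(2\sqrt2+1)/9$, which is more than twice as large.

Finally, Eq. (16) implies $v\le3\min(C,\alpha)$ for $C\ge4$. If $U/T$ is proportional to $N$ and $C=O(N)$, the relative fluctuation $T\sqrt v/U$ tends to zero however $q$ depends on $N$. The energy fluctuation thus gives no ground for ensemble nonequivalence in the thermodynamic limit. This agrees with the examples of [4,6].

## 5. Conclusions

For $q\ne1$, the heat capacity confines the energy fluctuation of a stable system to an interval, given exactly by Eq. (13). For $0<q<1$ this leads to the error bound (16), which has optimal order and is uniform in $q$ and in the system. It also leads to the sharp bound (18) on the energy distribution. No expansion or thermodynamic limit is used in these bounds. They require a concave entropy, and the two-level example of Sec. 2 shows that they fail for unrestricted spectra.

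## Appendix A. Proof of Result 1

For $1<\alpha\le2$, Eq. (8) does not cover $a=\alpha-2$. We then use

$$M_0=\Phi(\Lambda),\qquad M_{\alpha-2}=(2-\alpha)\int_0^\infty y^{\alpha-3}\,[\Phi(\Lambda)-\Phi(\Lambda-y)]\,dy\quad(\alpha<2).\tag{A.1}$$

The second formula follows from $y^{\alpha-2}=(2-\alpha)\int_y^\infty s^{\alpha-3}ds$ and Fubini's theorem.

**a. Existence of the comparison states.** Let $c'\neq c''$ lie in $[c_1,c_2]$. Take $\Lambda>0$ if $q<1$, and $\Lambda<-c'$ if $q>1$. The moments $M_{\alpha-2},\dots,M_{\alpha+1}$ of $\Psi=\Psi_{c',c''}$ are jointly continuous in $(c',c'',\Lambda)$. This follows from Eqs. (8) and (A.1) by dominated convergence, because $\Psi\le\Psi_{c_2,c_2}\le e^E$ and $0\le\Psi'\le e^E$ for $E>0$.

At the finite end of the range of $\Lambda$, the heat capacity tends to $c'$:

- If $c'=0$, then $M_a=|\Lambda|^a(1+O(|\Lambda|))$, and Eq. (4) gives $C\to0$.
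- If $c'>0$ and $q<1$, the moments are continuous at $\Lambda=0$, where only the first piece is accessible.
- If $c'>0$ and $q>1$, the second piece contributes $O(1)$ to $M_a$. The first contributes, up to $O(1)$, the moment of a pure power law, which diverges like $|\Lambda+c'|^{a+c'}$.

As $|\Lambda|\to\infty$, we have $\Psi(|\Lambda|x)/\Psi(|\Lambda|)\to x_+^{c''}$ if $c''<\infty$ (a step if $c''=0$). If $c''=\infty$, we have $\Psi(\Lambda-y)/\Psi(\Lambda)\to e^{-y}$. Dominated convergence in Eqs. (8) and (A.1) shows that the heat capacity tends to $c''$. By continuity, every value strictly between $c'$ and $c''$ is attained.

**b. The sign pattern.** Let $\Phi\in K(c_1,c_2)$ be in a state with heat capacity $C$. Let $\Psi$ be one of the two comparison systems, in a state with the same $C$. Shift, rescale and multiply $\Psi$ so that $\Lambda$, $T$ and $M_{\alpha-1}$ agree for the two systems. By Eqs. (3) and (4), $M_\alpha$ and $M_{\alpha-2}$ agree too. Let $E_*$ be the break point of $\Psi$.

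Put $(F_1,F_2)=(\Phi,\Psi)$ for the type $\Psi_{c_2,c_1}$, and $(F_1,F_2)=(\Psi,\Phi)$ for the type $\Psi_{c_1,c_2}$. Let $\theta_1,\theta_2$ be their microcanonical temperatures, and let $J=\{E:\theta_1(E)>\theta_2(E)\}$. We claim that if $E\in J$, then every $E'$ strictly between $E$ and $E_*$ is in $J$. There are four cases, each using Eq. (6).

- Type $\Psi_{c_2,c_1}$, $E<E_*$. Here $\theta_\Phi(E)>0$, so $\theta_\Phi(E')\ge\theta_\Phi(E)+(E'-E)/c_2>\theta_\Psi(E')$.
- Type $\Psi_{c_2,c_1}$, $E>E_*$. Here $\theta_\Psi(E)<\infty$, so $c_1>0$ and $\theta_\Phi(E')\ge\theta_\Phi(E)-(E-E')/c_1>\theta_\Psi(E')$.
- Type $\Psi_{c_1,c_2}$, $E<E_*$. Here $\theta_\Psi(E)>0$, so $c_1>0$ and $\theta_\Phi(E')\le\theta_\Phi(E)+(E'-E)/c_1<\theta_\Psi(E')$.
- Type $\Psi_{c_1,c_2}$, $E>E_*$. Either $\theta_\Phi(E')=0<\theta_\Psi(E')$, or $\theta_\Phi(E')\le\theta_\Phi(E)-(E-E')/c_2<\theta_\Psi(E')$.

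So, up to finitely many points, $J$ is an interval $(e_1,e_2)$, possibly empty or unbounded.

Consider $R=F_1/F_2\in[0,\infty]$ on the set where $F_1+F_2>0$. Above the bottoms of both spectra, $(\ln R)'=1/\theta_1-1/\theta_2$. An initial stretch with $R=0$ lies outside $J$, and an initial stretch with $R=\infty$ lies inside $J$. Hence $R$ is nondecreasing on $(-\infty,e_1)$, nonincreasing on $(e_1,e_2)$ and nondecreasing on $(e_2,\infty)$.

It follows that $F_1-F_2$ has the weak signs $-,+,-,+$ on four consecutive intervals, some possibly empty. The last can be taken to be $\{E>e_2:R>1\}$, and on it $F_1-F_2=F_1(1-1/R)$ is nondecreasing.

Define $\Delta(y)=(F_2-F_1)(\Lambda-y)$ for $q<1$, and $\Delta(y)=(F_1-F_2)(\Lambda+y)$ for $q>1$. In both cases there are $0\le y_0\le y_1\le y_2\le\infty$ such that $\Delta$ has the weak signs $-,+,-,+$ almost everywhere on the four intervals that they cut from $(0,\infty)$. For $q<1$, $\Delta$ is also nondecreasing on $(0,y_0)$. Equality of the moments gives

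$$\int_0^\infty y^{\alpha-2}\Delta\,dy=\int_0^\infty y^{\alpha-1}\Delta\,dy=0.\tag{A.2}$$

We shall show that

$$\int_0^\infty y^\alpha\Delta\,dy>0\quad\text{unless }\Delta=0\text{ almost everywhere}.\tag{A.3}$$

By Eqs. (3) and (8), this gives $v_-\le v\le v_+$ and the cases of equality. Applied to two states of the same $\Psi$, it also shows that $v_{12}$ and $v_{21}$ are well defined.

Assume that $\Delta$ does not vanish almost everywhere. Put $l_j=y-y_j$ if $y_j<\infty$, and $l_j=-1$ otherwise.

**c. The cases $q>1$ and $1/2<q<1$.** Eq. (8) applies to $M_{\alpha-2}$, so $\int y^{\alpha-3}\Delta\,dy=0$ as well. The polynomial $p=l_0l_1l_2$ satisfies $p\Delta\ge0$, and hence $\int y^{\alpha-3}p\Delta\,dy>0$. If $p$ had degree below three, this integral would vanish. So $p$ is a monic cubic, and the integral equals the one in Eq. (A.3).

**d. The case $0<q\le1/2$.** Put $p=l_1l_2$. We first show that $y_0$ may be taken to be zero. Suppose $y_0>0$.

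If $\alpha=2$, Eq. (A.1) gives $\Delta(0)=0$. Since $\Delta$ is nonpositive and nondecreasing on $(0,y_0)$, it vanishes there, and $y_0$ may be replaced by zero.

If $\alpha<2$, write $p\Delta-p(0)\Delta(0)=p(0)[\Delta-\Delta(0)]+[p-p(0)]\Delta$. Eqs. (A.1) and (A.2) give

$$\int_0^\infty y^{\alpha-3}\,[p(y)\Delta(y)-p(0)\Delta(0)]\,dy=0.\tag{A.4}$$

On $(0,y_0)$ the bracket is nonnegative, because $p$ and $-\Delta$ are both nonnegative and nonincreasing. On $(y_0,\infty)$ it is nonnegative because $p\Delta\ge0\ge p(0)\Delta(0)$. Thus $p\Delta$ is constant almost everywhere. Concavity of the entropy makes $\Delta$ decay at least exponentially, so the constant is zero. This is a contradiction.

With $y_0=0$ we have $p\Delta\ge0$, and so $\int y^{\alpha-2}p\Delta\,dy>0$. By Eq. (A.2), $p$ must be a monic quadratic, and Eq. (A.3) follows.

**e. The intermediate values.** For $c',c''\in[c_1,c_2]$ on opposite sides of $C$, let $v(c',c'')$ be the value of $v$ for $\Psi_{c',c''}$ at heat capacity $C$. It is well defined by the preceding steps, applied to the class with limits $c'$ and $c''$.

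This function is continuous. Near a given pair $(c',c'')$, step **a** lets us choose the required $\Lambda$ in a fixed compact interval. Every limit point of these choices is a state with heat capacity $C$ for the given pair, and the moments converge.

By Eq. (11), $v(c',c'')\to v_{\rm LD}(C)$ as $(c',c'')\to(C,C)$. Moving the pair to $(C,C)$ from $(c_1,c_2)$ and from $(c_2,c_1)$ therefore covers all of $[v_-,v_+]$. The value $v_{\rm LD}(C)$ itself is attained by $\Phi=E_+^{\,C}$. This is neither of the extremal systems, so the value is interior. A rescaling of the energy sets $T$ without changing $C$ or $v$. ∎

## Appendix B. Calculation of $v_\pm$ and proof of Result 2

Let $f$ be the probability density proportional to $y^{\alpha-1}e^{-y}$ on $(z,\infty)$ or on $(0,z)$. Let $m$ be its mean and $s^2$ its variance, and put $f_*=f(z)$ and $d=|m-z|$. Integrating $f'$, $(yf)'$ and $(y(y-m)f)'$ gives

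$$(\alpha-1)\int\frac fy\,dy=1\mp f_*,\qquad m=\alpha\pm zf_*,\qquad s^2=m-zf_*d,\tag{B.1}$$

with the upper signs for $(z,\infty)$.

A log-concave density on the line satisfies $f(m)\ge e^{-1}\sup f$ [15]. Hence $f(z+t(m-z))\ge f_*e^{-t}$ for $0\le t\le1$, and

$$s^2\ge f_*d^3\int_0^1(1-t)^2e^{-t}dt=\Big(1-\frac2e\Big)f_*d^3\ge\frac{f_*d^3}4.\tag{B.2}$$

**a. The upper end.** For $\Psi_{\infty,0}$ with $\Lambda=z$, the escort density of $y$ is $f$ on $(z,\infty)$. So $T=m/\alpha\ge1$, and Eqs. (4) and (B.1) give

$$\frac1{C+\alpha}=1-T(1-f_*)=\frac{f_*d}\alpha.$$

Together with $v_+=s^2/T^2$, this is Eq. (14).

Put $w=d/T<\alpha$. Then $s^2=f_*d\,T(C+w)$ and $(C+\alpha)T=C+\alpha-1+\alpha/w$, so

$$\frac{v_+}{v_{\rm LD}}=\Big(1+\frac wC\Big)\frac{C+\alpha+1}{C+\alpha-1+\alpha/w}\le\Big(1+\frac wC\Big)\Big(1+\frac1{C+\alpha}\Big)\le1+\frac{w+1}C.\tag{B.3}$$

Eq. (B.2) gives $w^2\le Tw^2\le4(C+w)$, and so $w\le2+2\sqrt{C+1}$. This proves the upper bound in Eq. (16).

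For $z=\alpha\to\infty$, Stirling's formula and the central limit theorem give $f_*\sim\sqrt{2/(\pi\alpha)}$. Then $w\sim d=\alpha f_*$ and $C\sim(\pi/2-1)\alpha$. The equality in Eq. (B.3) becomes

$$\frac{v_+}{v_{\rm LD}}-1=\frac wC-\frac{\alpha}{w(C+\alpha)}+O(1/\alpha),$$

which gives Eq. (17).

At fixed $\alpha$, the limit $C\to\infty$ is $z\to0$. Then $1/C\sim f_*\sim z^{\alpha-1}/\Gamma(\alpha)$, and

$$\alpha-v_+=\frac{\alpha zf_*(m+\alpha d)}{m^2}\sim(\alpha+1)zf_*.$$

This is the second relation in Eq. (20).

**b. The lower end.** For $\Psi_{0,\infty}$ with $\Lambda=z$, take $f$ on $(0,z)$. By Eqs. (8) and (B.1),

$$M_{\alpha-1}:M_\alpha:M_{\alpha+1}=(1+f_*):\alpha:(\alpha+1)m.$$

Thus $T=1/(1+f_*)$ and $v_-=(\alpha+1)m(1+f_*)-\alpha^2$. We also have

$$z(1+f_*)=\alpha+d,\qquad m(1+f_*)=\alpha-f_*d,\qquad \frac{\mathrm df_*}{\mathrm dz}=-\frac{f_*(d+1)}z.$$

Inserting these in $v_-$ and in $1/(C+\alpha)=\mathrm dT/\mathrm dz$ gives Eq. (15).

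Put $D=C(d+1)+(\alpha-1)d$. Eq. (15) can be rewritten as

$$f_*=\frac{\alpha+d}D,\qquad 1-f_*d=\frac{(C-d)(d+1)}D,\qquad v_-=\frac{\alpha C(d+1)-2\alpha d-(\alpha+1)d^2}{D}.\tag{B.4}$$

The last numerator is at least $\alpha(d+1)(C-2d)$, and $D\le(d+1)(C+\alpha+1)$. Hence $v_-\ge v_{\rm LD}\,(1-2d/C)$ for $C\ge2d$. For $C<2d$ this inequality is trivial.

From Eq. (B.1), $s^2\le z(1-f_*d)\le(\alpha+d)(1-f_*d)$. With Eqs. (B.2) and (B.4), this gives $d^3\le4(C-d)(d+1)$. Since $d^3\ge(d+1)(d^2-d)$, we obtain $d^2+3d\le4C$. So $d\le2\sqrt C$, which proves the lower bound in Eq. (16).

At fixed $\alpha$, the limit $C\to\infty$ is $z\to\infty$. Then $1/C\sim f_*\sim z^{\alpha-1}e^{-z}/\Gamma(\alpha)$ and $d\sim z\sim\ln C$. This is the first relation in Eq. (20). ∎

## Appendix C. Proof of Result 3

We use Stein's equation for the gamma law [16]. Choose units with $T=1$, so that $\langle y\rangle=\alpha=\mathbb EW$.

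By Eqs. (3) and (8), $\hat P=y^{\alpha-1}\Phi\,dE/M_{\alpha-1}$ is a probability measure. It equals $\theta P$ where $\theta$ is finite, and $P$ vanishes where $\theta=\infty$. Since $\theta$ is nonincreasing in $y$, the signed measure $\hat P-P$ is nonnegative below some value of $y$ and nonpositive above it. Therefore

$$\int\chi\,d\hat P\ge\int\chi\,dP\quad\text{for every bounded nonincreasing }\chi(y).\tag{C.1}$$

Fix $t>0$, and put $h(y)=(y-t)_+$, $\mu=\mathbb E\,h(W)$ and $\mu'=\mathbb E(t-W)_+$. Define

$$\varphi(y)=\frac1{g(y)}\int_0^y(h-\mu)\,g\,dx,\qquad \chi=\varphi+h-\mu.$$

Then $(y^{\alpha-1}\varphi)'=y^{\alpha-1}\chi$, and integration by parts gives $\int\varphi\,dP=\int\chi\,d\hat P$. With $G$ the distribution function of $W$,

$$\chi(y)=\begin{cases}-\mu-\mu\,G(y)/g(y),&y\le t,\\ -t-\mu+\mu'\,[1-G(y)]/g(y),&y\ge t.\end{cases}\tag{C.2}$$

Because $g$ is log-concave, $G/g$ is increasing and $(1-G)/g$ is decreasing. So $\chi$ is continuous, bounded and nonincreasing. By Eq. (C.1),

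$$\langle h(y)\rangle-\mu=\int\chi\,dP-\int\chi\,d\hat P\le0.$$

This holds for all $t$, and the means of $y$ and $W$ agree. Hence $\langle h(\xi)\rangle\le\mathbb E\,h(\xi_\infty)$ for every convex $h$.

If $|h''|\le1$, both functions $x^2/2\pm h(x)$ are convex. It follows that

$$|\langle h(\xi)\rangle-\mathbb E\,h(\xi_\infty)|\le\tfrac12\big(\mathbb E\,\xi_\infty^2-\langle\xi^2\rangle\big)=\tfrac12(1-v/\alpha),$$

with equality for $h=x^2/2$. ∎

## References

[1] C. Tsallis, J. Stat. Phys. **52** (1988) 479.

[2] C. Tsallis, R.S. Mendes, A.R. Plastino, Physica A **261** (1998) 534.

[3] S. Martínez, F. Nicolás, F. Pennini, A. Plastino, Physica A **286** (2000) 489.

[4] L.Y. Liu, J.L. Du, Physica A **387** (2008) 5417; arXiv:0804.3735.

[5] R. Guo, J.L. Du, *Energy distribution and energy fluctuation in Tsallis statistics*, arXiv:1202.0638.

[6] H. Hasegawa, *Specific heat and entropy of N-body nonextensive systems*, arXiv:1002.4052.

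[7] M. Ishihara, *Relation between the escort average in microcanonical ensemble and the escort average in canonical ensemble in the Tsallis statistics*, arXiv:2305.12921.

[8] A.R. Plastino, A. Plastino, Phys. Lett. A **193** (1994) 140.

[9] F.Q. Potiguar, U.M.S. Costa, *Fluctuation of energy in the generalized thermostatistics*, arXiv:cond-mat/0210525.

[10] J.L. Lebowitz, J.K. Percus, L. Verlet, Phys. Rev. **153** (1967) 250.

[11] S. Davis, C. Ruíz, C. Loyola, C. Femenías, J. Peralta, *Kinetic energy fluctuations and specific heat in generalized ensembles*, arXiv:2603.02168.

[12] A. Eskenazis, P. Nayar, T. Tkocz, *Sharp comparison of moments and the log-concave moment problem*, arXiv:1801.07597.

[13] E.M. Pearson, T. Halicioglu, W.A. Tiller, Phys. Rev. A **32** (1985) 3030.

[14] C. Borell, Period. Math. Hungar. **6** (1975) 111; H.J. Brascamp, E.H. Lieb, J. Funct. Anal. **22** (1976) 366.

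[15] M. Fradelizi, Arch. Math. **69** (1997) 515.

[16] H.M. Luk, *Stein's method for the gamma distribution and related statistical applications*, Ph.D. thesis, University of Southern California, 1994.
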